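# Successful couplings of the noisy XOR automaton need stretched-exponential range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérard proved that the XOR automaton with small noise $\varepsilon$ has no successful coupling by i.i.d. nearest-neighbour update functions. We extend this to update functions of radius up to $\exp(\varepsilon^{-1/500})$, which may also be dependent in space and periodic in time on that scale. Conversely, we construct a successful coupling of range $\exp(O(1/\varepsilon))$ in the same class. We also give an exponentially ergodic automaton on a larger alphabet for which every Markovian coupling fails.

## 1. Introduction

The noisy XOR automaton is the Markov chain on $\mathbb F_2^{\mathbb Z}$ in which each cell becomes the sum of its two neighbours plus an independent Bernoulli$(1-p)$ bit. We assume $0<p<1$ and put $\varepsilon=\min(p,1-p)$.

A **coupling of range $R$** is a family of random functions $W_{x,t}:\mathbb F_2^{\mathbb Z}\to\mathbb F_2$, for $x\in\mathbb Z$ and $t\ge1$, with the following properties.

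1. $W_{x,t}(\eta)$ depends only on $\eta$ on $[x-R,x+R]$.
2. For fixed $t$ and $\eta$, the bits $(W_{x,t}(\eta))_x$ are i.i.d. Bernoulli$(1-p)$.
3. The rows $(W_{x,t})_x$ are independent. Within a row, subfamilies at distance more than $R$ are independent.
4. The law of a row is translation invariant, and is periodic in $t$ with period at most $R$.

All initial conditions $X_0^\xi=\xi$ are run together by
$$X^\xi_t(x)=X^\xi_{t-1}(x-1)+X^\xi_{t-1}(x+1)+W_{x,t}(X^\xi_{t-1}).$$
The coupling is **successful** if
$$\chi(t)=\mathbb P\big(\exists\,\xi,\xi':X_t^\xi(0)\ne X_t^{\xi'}(0)\big)\longrightarrow0 .$$

### Previous results

Bérard [1] proved that, for $p$ close to $1$, no coupling with $R=1$ and i.i.d. update functions is successful. His proof adapts Bramson and Neuhauser's survival theorem for rule 90 with deletions [3]. To my knowledge this is the strongest negative result known.

In the positive direction, Bérard [2] showed that every exponentially ergodic one-dimensional automaton with positive rates has a locally defined coalescing flow. That flow couples many time steps at once, and need not be a composition of independent one-step maps.

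### New results

**Theorem 1.** There is $\varepsilon_0>0$ such that, if $\varepsilon<\varepsilon_0$, every coupling of range at most $\exp(\varepsilon^{-1/500})$ satisfies:

- (a) $\liminf_{t}\chi(t)>0$;
- (b) if $\xi\ne\xi'$ differ at finitely many sites, then $\mathbb P(X_t^\xi\ne X_t^{\xi'}\text{ for all }t)\ge1-\varepsilon^{1/3}$.

**Theorem 2.** For every $p\in(0,1)$ there is a coupling of range $3\cdot2^{\lceil 50/\varepsilon\rceil}$ for which $\chi(t)$ decays exponentially.

Thus the least range $R^*(\varepsilon)$ of a successful coupling is finite, and
$$\log\log R^*(\varepsilon)\asymp\log(1/\varepsilon)\qquad(\varepsilon\to0).$$
The exponent $1/500$ is not optimised. Theorem 2 uses spatial dependence and time periodicity. I do not know whether i.i.d. update functions of very large radius can succeed.

For other automata the obstruction holds at every range. Call a coupling of two copies *Markovian* if both are adapted to one filtration and each has the correct one-step law given that filtration. No locality or homogeneity is required.

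**Theorem 3.** For every $\eta>0$ there is an exponentially ergodic nearest-neighbour automaton on $\mathbb Z$, with finite alphabet and strictly positive transition probabilities, with the following property. Every Markovian coupling with $X_0(0)\neq X_0'(0)$ satisfies $\mathbb P(X_{2m}(0)\ne X'_{2m}(0))\ge1-\eta$ for all $m$.

For finite chains, a gap between mixing and Markovian coupling was shown by Kumar and Ramesh [7].

### Method

The difference of two copies follows the XOR rule, perturbed by errors that may depend on the whole past. Section 3 constructs a rank function that the XOR rule preserves and that almost every small set of errors increases. It uses the decimations familiar from automata methods in positive characteristic, as in [5]. Section 4 deduces survival estimates for arbitrary adapted errors, valid up to stretched-exponential times.

Sections 5 and 6 turn these estimates into a block construction. The pairing of a front estimate with a bound on sudden gaps comes from [3]. The use of mixing, and of a block size set by the coupling's own error rate, comes from [1].

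### Notation

We identify a configuration $y$ with its support and with the series $\sum y(x)z^x$ over $\mathbb F_2$. Its number of ones is $|y|$, and $[y]_c=y\mathbf 1_{(-\infty,c]}$. Intervals are integer intervals. Put
$$\pi=1+z,\qquad \phi=z^{-1}+z=z^{-1}\pi^2 .$$
The XOR rule is multiplication by $\phi$. If $q$ is a power of two, then $\pi^q=1+z^q$ and $\phi^q=z^{-q}+z^q$.

"Polynomial" means Laurent polynomial. We write $\operatorname{ord}f$ for the multiplicity of $\pi$ in $f$, and $s_2(n)$ for the number of ones in the binary expansion of $n$.

## 2. Proof of Theorem 2

Let $n=\lceil50/\varepsilon\rceil$ and $P=2^n$. We describe times $1\le t\le P$ and repeat the construction with period $P$.

At each time draw independent Bernoulli$(1-p)$ bits $B_x$ and fair bits $\omega_x$. The noise at $x$ is $B_x$, except for the following modification at the times $t=2^j$, $0\le j<n$. Call $x$ *active* if
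$$(\omega_{x-t},\omega_{x+t})=(0,1)\quad\text{and}\quad B_{x-t}\ne B_{x+t}.$$
For each active $x$, add the bit $(\phi^{P-t+1}\eta)(x-P)$ to the noise at both $x-t$ and $x+t$, where $\eta$ is the current configuration.

The pairs selected by $\omega$ are disjoint. For fixed $\eta$ and $\omega$, the modification just swaps certain pairs of i.i.d. bits. So this is a coupling of range $3P$.

The difference $Y_t$ of two copies evolves by random linear maps. Put $U_t=\phi^{P-t}Y_t$. An active $x$ moves a particle of $U$ from $x-P$ to $x+P$, and colliding particles annihilate. (Compare the branching annihilating walks of [4].)

If $Y_0$ is a single site, then $U_0$ consists of two particles at distance $2P$. At each of the $n$ special times they move independently, each with probability $\mu=\varepsilon(1-\varepsilon)/2$. Their distance, in units of $2P$, is therefore a lazy simple random walk started at $1$ and absorbed at $0$.

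Ignoring absorption, the number of steps of this walk is binomial with mean $2n\mu(1-\mu)\ge21$. By Chebyshev's inequality it is at least $3$ with probability at least $15/16$. Three steps hit $0$ with probability $5/8$. Hence $\mathbb E|Y_P|\le2(3/8+1/16)=7/8$.

By linearity $\mathbb E|Y_{mP}|\le(7/8)^m$. Summing over the initial site and using translation invariance gives $\chi(mP)\le(7/8)^m$. Intermediate times follow by locality. ∎

## 3. A rank function

In Sections 3 and 4, $k$ is a sufficiently large integer, and
$$T=2^k,\quad w=k^{12},\quad \nu=k^{14},\quad N=k^{18},\quad K=k^{21},\quad \delta=k^{-200}.$$
Let $Q$ be the power of two in $[k^{27},2k^{27})$. A *scale* is a number $q\in\{1,2,4,\dots,T/2\}$.

For a polynomial $Z$ and a scale $q$, let $M_q(Z)=(Z(i+qj))_{0\le i<q,\ j\in\mathbb Z}$. Let $U_q(Z)$ be its column space and $V_q(Z)$ its row space, both regarded as spaces of polynomials. For $\omega=(a,b)\in[0,T)^2$ define
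$$\Psi(Z)=\sum_q\operatorname{rank}M_q(Z),\qquad \Psi_\omega(Z)=\Psi(z^a\pi^bZ),\qquad \Phi(Z)=T^{-2}\sum_\omega\Psi_\omega(Z).$$

**Lemma 4** (Massey, Costello and Justesen [9])**.** A nonzero polynomial satisfies $|f|\ge2^{s_2(\operatorname{ord}f)}$.

*Proof.* Shift $f$ to have nonnegative exponents, and induct on the degree. Write $f=f_0^2+zf_1^2=(f_0+f_1)^2+\pi f_1^2$. If $\operatorname{ord}f=2j$, then $\operatorname{ord}(f_0+f_1)=j$. If $\operatorname{ord}f=2j+1$, then $\operatorname{ord}f_0=\operatorname{ord}f_1=j$. Now use $|f|=|f_0|+|f_1|$. ∎

**Lemma 5.**

1. $\Phi(zZ)=\Phi(\pi Z)=\Phi(Z)$.
2. $|\Psi_\omega(Z+\pi^ue)-\Psi_\omega(Z)|\le2k|e|$.
3. $\Psi_\omega(Z)\le3\Phi(Z)$.
4. $\Phi([Z]_c)\le\Phi(Z)+2k$.
5. For an integer $n\ge1$, at most $2^{100kn^2}$ polynomials supported in $[-T/2,T/2)$ have $\Phi\le2n$.

*Proof.* Multiplication by a nonzero polynomial in $z^q$ preserves the rank of $M_q$. So the rank of $M_q(z^a\pi^bZ)$ depends only on $a,b$ modulo $q$. This proves (1), and lets us assume $0\le a,b<q$ at scale $q$.

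The polynomial $z^a\pi^b$ then occupies at most two columns, which gives (2).

A rank-one term $f(z)g(z^q)$, with $f\subset[0,q)$, has rank at most three after multiplication by $z^a\pi^b$. So any two of the numbers $\Psi_\omega(Z)$ are within a factor of three, which gives (3).

All but two columns of $M_q(z^a\pi^b[Z]_c)$ are zero or are columns of $M_q(z^a\pi^bZ)$. This gives (4).

For (5), part (3) shows that each $U_q(Z)$ is spanned by $6n$ vectors. For $q>1$ each of these is a concatenation of two elements of $U_{q/2}(Z)$, so there are at most $2^{72n^2}$ choices per scale. Finally, $Z$ consists of two elements of $U_{T/2}(Z)$. ∎

A *batch* is a pair $(u,e)$ with $0\le u<2T$, $e\subset[-2T,2T)$ and $1\le|e|\le w$. For a scale $q\ge Q$ write $q'=q/Q$. Call $(u,e)$ *regular* if, for every scale $q\ge Q$ and every configuration $f\subset e+q\mathbb Z$,
$$\pi^{u+q'}f=0\text{ on }[4q',q-q')\quad\Longrightarrow\quad \pi^uf=0\text{ on }[0,q).\tag{1}$$
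Regularity passes to subsets of $e$.

**Lemma 6.** If $|e|\le w$, then $(u+b,z^ae)$ is regular for all but a fraction $10kw/Q$ of the pairs $(a,b)\in[0,T)^2$.

*Proof.* Fix $q\ge Q$. Let $c(l)$ be the average over $(a,b)$ of the rank of the map
$$f\mapsto(z^a\pi^{u+b}f)|_{[0,l)},\qquad f\subset e+q\mathbb Z.$$
This rank is $q$-periodic in $a$ and $b$, because $z^q$ and $1+z^q$ map the domain onto itself. Reducing $u+b$ modulo $q$ shows that $c(q)\le2w$.

The increment $c(l+1)-c(l)$ is the probability that a coordinate functional is not spanned by the preceding $l$ ones. By stationarity it is nonincreasing in $l$. So $c(q)-c(q-5q')\le10w/Q$.

The converse of (1) always holds. Thus (1) compares two nested kernels, whose codimensions differ on average by $c(q)-c(q-5q')$. They coincide except with probability $10w/Q$. Sum over the scales. ∎

The next lemma is the key step.

**Lemma 7.** Suppose $\Psi(Z)\le\nu/2$. For each $d\ge1$ there is a family $\mathcal W_d$ of at most $k^{160d}$ pairs $(u,f)$ with $|f|=d$, such that every regular batch satisfies
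$$\Psi(Z+\pi^ue)-\Psi(Z)\ge1-3k\,d(u,e).$$
Here $d(u,e)$ is the largest $d$ for which some $f\subset e$ has $(u,f)\in\mathcal W_d$, and is $0$ if there is none.

*Proof.* We use two facts from linear algebra.

- If the column spaces of two matrices meet trivially, the row space of their sum is the sum of their row spaces. The transposed statement also holds.
- Nonzero polynomials with distinct first nonzero positions, or with distinct orders, are linearly independent.

Put $E=\pi^ue$. We first describe its columns and rows.

Let $q\ge Q$ and $v=(-u)\bmod q'$. Any nonzero $g\in U_q(E)$ is the restriction to $[0,q)$ of some $\pi^uf$ with $f\subset e+q\mathbb Z$. On $[q',q)$ we have $\pi^vg=\pi^{u+v}f$, and $\pi^{u+v}$ is a polynomial in $z^{q'}$. Together with regularity, this gives
$$(\pi^vg)\cap[q',q)\subset e+q'\mathbb Z,\qquad (\pi^vg)\cap[3q',q-q')\ne\emptyset.\tag{2}$$

For any scale $q$, write $u=u_0+qu_1$ with $0\le u_0<q$. The rows of $M_q(E)$ are $\pi^{u_1}$ times the rows of $M_q(\pi^{u_0}e)$. Hence every element of $V_q(E)$ has the form
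$$\pi^{u_1}f,\qquad f\subset\{\lfloor x/q\rfloor,\lfloor x/q\rfloor+1:x\in e\}.\tag{3}$$

**Step 1: few sites can prevent an increase.** We show that if $\Psi(Z)\le\nu$, there is a set $H(Z,u)$ of at most $k^{81}$ sites such that every regular batch $(u,e)$ with $e\cap H(Z,u)=\emptyset$ strictly increases $\Psi$.

For $q<Q$ put $A_q=\mathbb Z$. For $q\ge Q$, consider the first nonzero positions in $[q',q)$ of the polynomials $\pi^vg$ with $g\in U_q(Z)$. There are at most $\nu$ of them. Let $A_q$ be the union of their classes modulo $q'$. In both cases $A_q$ has at most $\nu Q$ points in each block of length $q$, and (2) gives
$$e\cap A_q=\emptyset\ \Longrightarrow\ U_q(E)\cap U_q(Z)=0.\tag{4}$$

For $q<T/2$, let $S_q$ be the union of all $f$ with $|f|\le2w$ and $\pi^{u_1}f\in V_q(Z)$. Choosing a basis among these $f$ shows that $|S_q|\le2w\nu$. Put
$$B_q=\{x:\lfloor x/q\rfloor\in S_q+[-1,w]\},\qquad B_{T/2}=[-2T,2T),\qquad B_T=\emptyset.$$
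At every scale,
$$e\cap B_q=\emptyset\ \Longrightarrow\ V_q(E)\cap V_q(Z)=0,\qquad\quad V_q(E)\subset V_q(Z)\ \Longrightarrow\ e\subset B_q.\tag{5}$$
Both statements are trivial for $q=T/2$. Otherwise the first follows from (3). For the second, start at $x\in e$ and move left through $e$ by steps of length at most $u_0$ for as long as possible. The endpoint $x'$ belongs to $\pi^{u_0}e$, so $\lfloor x'/q\rfloor\in S_q$. Also $0\le x-x'<wq$.

Define
$$H(Z,u)=\bigcup_qA_q\cap(B_q\cup B_{2q}).$$
Its size is $O(k\nu^2Qw^2)=O(k^{80})$. Suppose $e$ avoids it.

No rank decreases. At scale $q$, split $e$ into $e\setminus A_q$ and $e\cap A_q$; the latter avoids $B_q$. By (4), some linear map fixes $U_q(Z)$ and kills the columns contributed by the first part. By (5), some linear map fixes $V_q(Z)$ and kills the rows contributed by the second part. Applying both maps to $M_q(Z+E)$ recovers $M_q(Z)$.

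Some rank increases. Let $q$ be the largest scale with $e\cap A_q\neq\emptyset$. Then $q<T/2$, $e\not\subset B_{2q}$ and $e\cap A_{2q}=\emptyset$. By (4) and (5),
$$V_{2q}(Z+E)=V_{2q}(Z)+V_{2q}(E)\supsetneq V_{2q}(Z).$$

**Step 2: few exponents can prevent an increase.** Let $\mathcal U_d$ be the set of $u$ for which some regular batch with $|e|=d$ has $\Psi(Z+E)\le\Psi(Z)$. We show that $|\mathcal U_d|\le k^{78d}$.

For such a batch, call a scale $q$ a *column scale* if $q<Q$ or $U_q(E)\cap U_q(Z)\ne0$. Call it a *row scale* if $q=T/2$ or $V_q(E)\cap V_q(Z)\ne0$. The rank can decrease only at a scale of both kinds, and it increases at a scale of neither kind.

There must be a column scale $q$ such that $q$ or $2q$ is a row scale. Otherwise no rank decreases, and the rank increases at twice the largest column scale.

Put $m=\nu(k+4)^d+1\le k^{16d}$. By Lemma 4, nonzero polynomials with at most $2d$ terms and diameter at most $4T$ have at most $(k+4)^d$ possible orders. Nonzero elements of $V_q(Z)$ have at most $\nu$ orders. So (3) leaves at most $m$ possibilities for $\lfloor u/q\rfloor$ at a given row scale $q$.

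We claim that at a given column scale $q$ there are at most $Qm^2d$ possibilities for $u\bmod q$. We may assume $q\ge Q$. It suffices to show that any $\rho=\lceil q'/(md)\rceil$ consecutive integers include fewer than $m$ possible values of $v$.

Suppose they include $v_1<\dots<v_m$, with corresponding sets $e_i$ and nonzero vectors $g_i\in U_q(Z)$ satisfying (2). The sets $e_i$ occupy at most $md$ classes modulo $q'$. So there is $c\in[2q',3q')$ such that $(c-\rho,c)$ avoids all these classes.

Consider the intervals $I=[c+lq',c+(l+1)q')$, $l\ge0$, that lie in $[0,q)$. They cover $[3q',q-q')$. Since $v_m-v_i<\rho$, the choice of $c$ gives
$$(\pi^{v_m}g_i)\mathbf 1_I=\pi^{v_m-v_i}\big((\pi^{v_i}g_i)\mathbf 1_I\big).$$
By (2), the polynomials $(\pi^{v_i}g_i)\mathbf 1_I$ have at most $d$ terms, and for each $i$ at least one of them is nonzero.

Let $o(g)=\min_I\operatorname{ord}((\pi^{v_m}g)\mathbf 1_I)$. The sets $\{o\ge j\}$ are nested subspaces, so $o$ takes at most $\nu$ finite values on $U_q(Z)$. The numbers $o(g_i)-(v_m-v_i)$ take at most $(k+4)^d$ values. Hence $m\le\nu(k+4)^d$, a contradiction. This proves the claim.

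Combining the two counts gives $|\mathcal U_d|\le 2k\cdot Qm^2d\cdot2m\le k^{78d}$.

**Step 3: the families.** For $d\le w$, let $\mathcal W_d$ consist of the pairs $(u,\{x_1,\dots,x_d\})$ with $u\in\mathcal U_d$, the $x_i$ distinct, and
$$x_i\in H\big(Z+\pi^u\{x_1,\dots,x_{i-1}\},u\big).$$
By Lemma 5(2), all the polynomials appearing here have $\Psi\le\nu$. So $|\mathcal W_d|\le k^{160d}$. For $d>w$ put $\mathcal W_d=\emptyset$.

Given a regular batch, start with $f=\emptyset$. Keep adding to $f$ a point of $(e\setminus f)\cap H(Z+\pi^uf,u)$ while one exists. At the end, Step 1 gives $\Psi(Z+\pi^ue)\ge\Psi(Z+\pi^uf)$, strictly if $f\ne e$.

If the batch increases $\Psi$, there is nothing to prove. Otherwise $f\neq\emptyset$ and $u\in\mathcal U_{|f|}$, so $(u,f)\in\mathcal W_{|f|}$. The change in $\Psi$ is then at least $-2k|f|\ge1-3k|f|$. ∎

## 4. The XOR rule with adapted errors

An adapted process $Y_t=\phi Y_{t-1}+e_t$ is *admissible* if
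$$\mathbb P(S\subset e_t\mid\mathcal F_{t-1})\le\delta^{|S|}\quad\text{for all finite }S.\tag{6}$$
A point $(x,t)$ with $x\in e_t$ is an *error*. Admissibility is preserved by translation, reflection, restarting at a stopping time, changing the initial state, and discarding the errors in a predictable set.

**Lemma 8.** Let $\tau\le T/8$ and $Z_t=Z_{t-1}+\phi^{\tau-t}e_t$ for $1\le t\le\tau$. Assume (6), and that $Z_0$ and all $e_t$ lie in $[-T/8,T/8]$.

- (a) Except with probability $2T2^{-k^2}$, the following holds. If $\Phi(Z_\tau)\le k^5$, there are at most $N$ errors, and
$$\Phi(Z_0)+\tfrac14\#\{t:e_t\ne0\}\le\Phi(Z_\tau)+3k^3.$$
- (b) If $Z_0\ne0$, then $\mathbb P(Z_\tau=0)\le25k^3\delta$.

*Proof.* (a) Given the past, $Z_t$ determines $e_t$. By Lemma 5(5),
$$\mathbb P\big(\Phi(Z_t)\le2k^5,\ |e_t|>w\big)\le2^{100k^{11}}\delta^w\le2^{-k^2}.\tag{7}$$

Fix $s=t_0$, and let $t_1<t_2<\cdots$ be the later times with $e_t\neq0$. Suppose that
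$$\Phi(Z_{t_{i-1}})\le3k^{13}\quad\text{and}\quad|e_{t_i}|\le w.\tag{8}$$
For each $\omega=(a,b)$, apply Lemma 7 to $z^a\pi^bZ_{t_{i-1}}$ and the batch
$$\big(b+2(\tau-t_i),\ z^{a-(\tau-t_i)}e_{t_i}\big).$$
Let $d_i$ be the average over $\omega$ of the resulting numbers $d(u,e)$. Put $d_i=0$ if (8) fails or $t_i$ does not exist. Under (8), Lemmas 5(2), 6 and 7 give
$$\Phi(Z_{t_i})-\Phi(Z_{t_{i-1}})\ge1-3kd_i-3kw\cdot\frac{10kw}Q\ge\frac12-3kd_i.\tag{9}$$

For fixed $\omega$, the families $\mathcal W_d$ are known at time $t_{i-1}$. Each member prescribes $d$ errors at one time. So (6) and Jensen's inequality give
$$\mathbb E[2^{d_i}\mid\mathcal F_{t_{i-1}}]\le1+\sum_{d\ge1}(2k^{160}\delta)^d\le2^{1/(12k)}.$$
By the maximal inequality for supermartingales, except with probability $2^{-k^2}$,
$$d_1+\dots+d_m\le m/(12k)+k^2\quad\text{for all }m.\tag{10}$$

Assume that (10) holds for every $s$ and that none of the events in (7) occurs. Suppose $\Phi(Z_\tau)\le k^5$. We show by backward induction on $s$ that
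$$\Phi(Z_s)+\tfrac14\#\{t>s:e_t\ne0\}\le\Phi(Z_\tau)+3k^3.$$
If this holds from time $s$ on, then for all $t\ge s$ we have $\Phi(Z_t)\le2k^5$, hence $|e_t|\le w$, hence $\Phi(Z_{t-1})\le3k^{13}$. So (8) holds for every batch after time $s-1$. Summing (9) and using (10) completes the induction. The number of errors is at most $8k^5w\le N$.

(b) Outside the exceptional event in (a), $Z_\tau=0$ forces one of the first $12k^3$ batches to take a nonzero state $Z$ to zero. At time $t$ this requires $e_t=Z/\phi^{\tau-t}$. These polynomials have distinct orders below $T$. By Lemma 4, the conditional probability that the next batch does so is at most
$$\sum_{j<T}\delta^{1+s_2(j)}=\delta(1+\delta)^k\le2\delta.\qquad∎$$

We now localise Lemma 8. Call $c$ a *wall* for $(s,t]$ if there is no error in $(c-(t-s),c+(t-s)]\times(s,t]$. At a wall,
$$[Y_t]_c=[\phi^{t-s}Y_s]_c+\sum_{s<r\le t}\phi^{t-r}[e_r]_c.\tag{11}$$
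An interval of length $2(n+1)(t-s)$ that has at most $n$ errors during $(s,t]$ contains a wall.

**Lemma 9.** Let $Y$ be admissible, with $Y_0$ and all $e_t$ vanishing to the left of $-T/16$. Let $1\le\tau\le T/16$ and $c\le T/8$. Except with probability $T^42^{-k^2}$, if $[Y_\tau]_c=0$ then there are at most $N$ errors in $(-\infty,c-k^{20}\tau]\times(0,\tau]$.

*Proof.* For all $s<t\le\tau$ and $|c|\le T/8$, apply Lemma 8(a) to the partial sums on the right of (11). Discard the exceptional events. For $c<-T/8$ these sums vanish.

We prove the following by induction on $i$, for all $c\le T/8$. Suppose that
$$t-s\le2^i,\qquad\Phi([Y_t]_c)\le k^5-4(i+1)k^3,\qquad c'\le c-6Ni2^i.$$
Then $(-\infty,c']\times(s,t]$ has at most $N$ errors, and
$$\Phi([Y_s]_{c'})\le\Phi([Y_t]_c)+4k^3.$$

First we find $c''\in[c',c]$ at which (11) holds. If $t-s=1$, take $c''=c$. Otherwise apply the induction hypothesis to the later half of $(s,t]$, and then to the earlier half. This leaves at most $2N$ errors at sites up to $c-6N(i-1)2^i$. So there is a wall $c''\in[c',c]$.

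Put $u=t-s$ and $Z=[\phi^uY_s]_{c''}$. Lemmas 5(4) and 8(a) give the bound $N$ on the errors, and also
$$\Phi(Z)\le\Phi([Y_t]_c)+2k+3k^3.$$
The polynomial $z^T\phi^{T-u}$ has no negative exponents, and $z^T\phi^T=1+z^{2T}$. Hence $[Y_s]_{c'}=[z^T\phi^{T-u}Z]_{c'}$. By Lemma 5, $\Phi([Y_s]_{c'})\le\Phi(Z)+2k$. This completes the induction.

Finally take $s=0$, $t=\tau$ and $\tau\le2^i<2\tau$. ∎

**Proposition 10.** Let $Y$ be admissible and $1\le\tau\le\sqrt T$.

- (a) Let $K\tau\le h\le T/16$. Except with probability $T^72^{-k^2}$, if $Y_\tau=0$ on $[-2h,2h]$ then there are at most $2N$ errors in $[-h,h]\times(0,\tau]$.
- (b) If $(\phi^\tau Y_0)(0)=1$, then $\mathbb P(Y_\tau=0\text{ on }[-2K\tau,2K\tau])\le\kappa:=k^{-160}$.
- (c) Suppose $Y_0\ne0$ and every $Y_t$ is bounded above. Put $r_t=\max Y_t$, with $\max\emptyset=-\infty$. Then
$$\mathbb P(\exists\,t\le\tau:r_t<r_0+t-\tau/2)\le1/100.$$

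*Proof.* (a) We argue by backward induction on $s$. Suppose that $Y_\tau=0$ on $[-2h,2h]$ and that $[-h,h]\times(s,\tau]$ has at most $2N$ errors. There are at most $T^{4N}$ possible sets of such errors.

Given $\mathcal F_{s-1}$, each possibility prescribes $\phi^{\tau-s}e_s$ on $[-h+\tau,h-\tau]$. Let $P$ be the power of two in $[\tau,2\tau)$, and let $J=[-h/2,h/2]$. Then $\phi^Pe_s$ is prescribed on $J$. So on each class modulo $2P$ in $J$, the set $e_s$ is one of two complementary patterns.

Each class has at least $2k^{20}$ sites, so at most one of its two patterns has fewer than $k^{20}$ points. Thus $|e_s\cap J|\ge k^{20}$ requires $e_s$ to contain one of at most $8\tau+1$ prescribed sets of size at least $k^{20}$: a large pattern, or the union of the small patterns. Over all possibilities this has probability at most $T^{4N+1}2^{-k^{20}}\le2^{-k^2}$.

Outside this event, $J\times(s-1,\tau]$ has fewer than $2k^{20}$ errors. So $J$ contains a wall $c$ for $(s-1,\tau]$. Start a new process at time $s-1$ from
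$$(z\pi^{-2})^{\tau-s+1}\big((\phi^{\tau-s+1}Y_{s-1})\mathbf 1_{(c,\infty)}\big),$$
where $\pi^{-2}$ is expanded in nonnegative powers of $z$, and keep only the errors in $(c,\infty)$. By (11), its state at time $\tau$ is $Y_\tau\mathbf 1_{(c,\infty)}$.

Lemma 9 bounds its errors in $(c,h]$ by $N$. By reflection there are at most $N$ errors in $[-h,c]$. This completes the induction. A union bound over $s$, $c$ and the two sides gives the stated probability.

(b) Apply (a) with $h=K\tau$. On the event in question, outside the exceptional event, there are walls $c_1<0<c_2$ among the sites $\pm(2i+1)\tau$, $0\le i\le2N$. By (11), the process cut out by $(c_1,c_2]$ goes from a nonzero state to zero. Lemma 8(b) bounds the total probability by
$$(2N+1)^2\,25k^3\delta+T^72^{-k^2}\le\kappa.$$

(c) Consider the downward jumps of $\min_{s\le t}(r_s-s)$. A jump at time $t$ requires an error at $(r_{t-1}+1,t)$. So the expected number of jumps is at most $\tau\delta$.

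Let $m\le\tau$ be a power of two and $\sigma$ a stopping time with $Y_\sigma\neq0$. A jump larger than $2Km$ during $(\sigma,\sigma+m]$ has conditional probability at most $\kappa$. To see this, discard all errors after the first such jump and apply (b) at the site $r_\sigma+m$. Hence the expected number of such jumps up to time $\tau$ is at most $4\kappa\tau/m$.

The sum of all jumps, each truncated at $\tau$, therefore has mean at most
$$2K\tau\delta+\sum_m4Km\cdot4\kappa\tau/m\le20kK\kappa\tau .$$
Markov's inequality finishes the proof. ∎

## 5. Two copies under a coupling of finite range

Fix a coupling of range $R_0=\lfloor\exp(\varepsilon^{-1/500})\rfloor$, with $\varepsilon$ small. Let $\mathcal F_t$ be generated by the first $t$ rows. For two copies $X,X'$, put $Y=X+X'$. Then
$$Y_t=\phi Y_{t-1}+e_t,\qquad e_t(x)=W_{x,t}(X_{t-1})+W_{x,t}(X'_{t-1}).$$
With $\eta,\eta'$ independent uniform configurations, define
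$$\beta=\max_t\mathbb P\big(W_{0,t}(\eta)\ne W_{0,t}(\eta')\big).$$
If $\beta=0$, then $Y_t=\phi^tY_0$ and Theorem 1 is immediate. Assume from now on that $\beta>0$.

### 5.1 Choice of $R$ and $k$

Under any coupling, two random vectors with laws $\mu,\mu'$ agree with probability at most $\sum_y\sqrt{\mu(y)\mu'(y)}$. Apply this to the noise of one copy and the complemented noise of the other. It gives
$$\mathbb P(S\subset e_t\mid\mathcal F_{t-1})\le(2\sqrt\varepsilon)^{|S|}.$$

Let $b=\ln(1/\beta)$. If $b\le R_0^3$, put $R=R_0^3$ and $k=\lfloor(2\sqrt\varepsilon)^{-1/200}\rfloor$.

If $b>R_0^3$, put $R=\lceil b\rceil$ and $k=\lfloor R^{1/200}\rfloor$. In this case each error has conditional probability at most $4^{2R_0+1}\beta$. By $R_0$-dependence,
$$\mathbb P(S\subset e_t\mid\mathcal F_{t-1})\le\big(16e^{-b/(R_0+1)}\big)^{|S|}\le R^{-|S|}.$$

In both cases $Y$ is admissible, the coupling has range $R$, and
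$$\beta\ge e^{-R},\qquad R\ge\varepsilon^{-2},\qquad k^{200}\le R,\qquad T\ge R^{1000},\qquad\kappa=O(\varepsilon^{2/5}).$$
Both $k$ and $R$ tend to infinity as $\varepsilon\to0$, uniformly over the couplings.

### 5.2 Where errors occur

For $t\ge s+R$, the law of either copy at time $t$ on $2R+1$ consecutive sites, given $\mathcal F_s$, has density in $[1/2,2]$ with respect to the uniform law.

This is the argument of [1, Proposition 1]. The noise bits of one copy are i.i.d. Those at $(x+i,t-i)$, $0\le i<R$, enter $X_t(x)$ additively and do not affect $X_t(y)$ for $y<x$. So each successive conditional probability lies between $\frac12(1\pm(1-2\varepsilon)^R)$.

For an $\mathcal F_s$-measurable configuration $y$, let
$$E_{x,t}(y)=\{W_{x,t}(X_{t-1})\ne W_{x,t}(X_{t-1}+y)\}.$$
Compare each argument of $W_{x,t}$ with an independent uniform configuration. For $t>s+R$ this gives
$$\mathbb P(E_{x,t}(y)\mid\mathcal F_s)\le4\beta,\qquad \mathbb P(x\in e_t\mid\mathcal F_s)\le4\beta.\tag{12}$$

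Call $t$ *noisy* if it attains the maximum defining $\beta$. Any $R$ consecutive times include a noisy time of one fixed phase, and we use only that phase.

At such a time, the function $v\mapsto\mathbb P(W_{0,t}(\eta)\ne W_{0,t}(\eta+v))$ on $\mathbb F_2^{[-R,R]}$ is subadditive and has mean $\beta$. So the vectors at which it is below $\beta/(2R+1)$ do not span, and some nonzero linear functional vanishes on all of them. Equivalently, there is a nonzero polynomial $\lambda\subset[-R,R]$ such that, for noisy $t>s+R$,
$$(\lambda y)(x)=1\quad\Longrightarrow\quad\mathbb P(E_{x,t}(y)\mid\mathcal F_s)\ge\beta/(6R).\tag{13}$$
If $y=\phi^{t-1-s}Y_s$, then $E_{x,t}(y)$ forces an error within distance $R+t-s$ of $x$ during $(s,t]$.

We also need the following fact:
$$\lambda y=0,\ \text{ and some }\phi^jy\text{ vanishes on }2R\text{ consecutive sites}\quad\Longrightarrow\quad\phi^{2R}y=0.\tag{14}$$
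Indeed, the solutions of the recurrence $\lambda y=0$ form a $\phi$-invariant space of dimension at most $2R$. A solution with $2R$ consecutive zeros is zero. So $\phi^jy=0$, and the dimension bound gives $\phi^{2R}y=0$.

### 5.3 Gaps close steadily and do not open suddenly

Choose a time scale $\tau$ and a length $h$ as follows.

- **Case A:** $\beta\ge R^{-110}$. Put $\tau=R^{115}$ and $h=R\tau$.
- **Case B:** $\beta<R^{-110}$. Let $\tau$ be the power of two in $[R^{70},2R^{70})$, and put $h=\lceil R^{11}/(\beta\sqrt\tau)\rceil$.

Put $\ell=10h$. Let $D_t(c)$ be the distance from $c$ to $Y_t$. Say that $c$ is *clear* at time $t$ if $D_t(c)>R$.

**Lemma 11.** Suppose $R<D_s(c)<\infty$ at a stopping time $s$. With conditional probability at least $0.98$,
$$D_{s+u}(c)\le D_s(c)-u+\ell/2$$
for every $u\le\ell$ such that $c$ is clear throughout $[s,s+u]$.

*Proof.* By symmetry, assume the nearest point of $Y_s$ is to the left of $c$. Let $r_t=\max[Y_t]_c$. While $c$ is clear, $[Y_t]_c$ coincides with the admissible process whose errors are $[e_t]_c$. In Case A, Proposition 10(c) with time horizon $\ell$ finishes the proof.

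In Case B, call $s$ a *bad start* if, for some $u\le R$, the site $c$ is clear throughout $[s,s+u]$ and $r_{s+u}<r_s+u-R/2$. By Proposition 10(c), this has conditional probability at most $1/100$. Define the strip
$$\Sigma_s=\{(x,t):t>s+R,\ |x-(r_s+t-s)|\le2R^2\}.$$

While $c$ is clear, no error occurs in $(r_{t-1}+R,c]$, so $r_t\le r_{t-1}+R$. Induction on $t$ now gives:

(∗) If $s$ is not a bad start, then from time $s+R$ on, $r_t$ increases by exactly one per step for as long as $c$ is clear and $\Sigma_s$ has no error.

By (12), an error occurs in $\Sigma_s$ by time $s+\ell$ with probability at most $20\beta R^2\ell<1/100$. ∎

**Lemma 12.** For every $c$ and every $t\ge\tau$,
$$\mathbb P\big(D_{t-1}(c)\le h,\ D_t(c)>9h\mid\mathcal F_{t-\tau}\big)\le R^{-15}/h .$$

*Proof.* Take $c=0$ and $t=\tau$, and condition on $\mathcal F_0$. Call the event $\mathcal D$.

**Case A.** By Proposition 10(a), we may assume on $\mathcal D$ that $[-4h,4h]\times(0,\tau]$ has at most $2N$ errors. Some subinterval of $[-h,h]$ of length $4\tau$ is then free of errors. So every $\phi^{\tau-s}Y_s$ vanishes on $2R$ consecutive sites of $[-h,h]$. Since discrepancies travel at speed at most $R$, we also have $Y_s\ne0$ on $[-2h,2h]$ for all $s<\tau$.

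Split time into slots $(s,s+4R]$ that end before $\tau$. In each slot fix a noisy $t\in(s+R,s+2R]$, and put $y=\phi^{t-1-s}Y_s$. Call the slot *exposed* if $\lambda y\ne0$ on $[-3h,3h]$. This is known at time $s$. By (13), an exposed slot has an error in $[-4h,4h]$ with conditional probability at least $\beta/(6R)$.

Under our assumptions, every slot without such an error is exposed. Otherwise $y$ agrees on $[-3h+R,3h-R]$ with a solution $\bar y$ of $\lambda\bar y=0$. Then (14) gives $\phi^{2R}\bar y=0$. So $Y_{s+4R}=0$ on $[-2h,2h]$, a contradiction.

There are therefore $\tau/R^2$ consecutive exposed slots without an error in $[-4h,4h]$. Hence
$$\mathbb P(\mathcal D)\le T^72^{-k^2}+\tau\big(1-\beta/(6R)\big)^{\tau/R^2}\le R^{-15}/h.$$

**Case B.** Put $g=R\tau$ and $\theta=\beta\tau^{3/2}R^{-8}$, and let
$$G=\{Y_{\tau/2}\ne0\text{ on }[-g,g],\ \ Y_\tau=0\text{ on }[-9g,9g]\}.$$
We first show that
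$$\mathbb P(G)\le1-\theta.\tag{15}$$

Let $\mathcal A$ be the event that $\phi^{\tau-s}Y_s\ne0$ on $[-5g,5g]$ for some $s\le\tau$. Proposition 10(b), applied at the first such $s$, gives $\mathbb P(G^c)\ge\frac12\mathbb P(\mathcal A)$. So we may assume that $\phi^\tau Y_0=0$ on $[-5g,5g]$. Then $Y_0$ agrees there with a $2\tau$-periodic configuration $\bar y$.

Let $\mathcal B$ be the event that $[-4g,4g]\times(0,\tau]$ has an error. On $\mathcal B\setminus\mathcal A$, some $e_s$ is nonzero and $2\tau$-periodic on $[-4g,4g]$. By (6) this has probability at most $2\tau^22^{-4R}\le\beta^2$. Thus
$$\mathbb P(G^c)\ge\tfrac12\big(\mathbb P(\mathcal B)-\beta^2\big).\tag{16}$$
If $\phi^{\tau/2}\bar y=0$, then $G\subset\mathcal B$, and (16) gives $\mathbb P(G)\le3/4$.

Otherwise put $\psi_i=\lambda\phi^i\bar y$. By (14), there is a last index $j$ with $\psi_j\neq0$, and $\tau/2-2R\le j<\tau$. The configuration $\psi_j$ is $2$-periodic, so it has at least $\tau$ ones in $[0,2\tau)$. Since $\phi^d$ has $2^{s_2(d)}$ terms, $\psi_{j-d}$ has at least $\tau2^{-s_2(d)}$ ones there. Summing over $0\le d<\tau/4$ gives at least
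$$\tau(3/2)^{\log_2(\tau/4)}\ge\tau^{3/2}/2$$
ones in total.

For each of these indices $i=j-d$, choose a noisy $t$ with $i-R<t-1\le i$. Per period, $\psi_i$ has at most $R$ times as many ones as $\psi_{t-1}$. Each $t$ is chosen at most $R$ times. So there are at least $\tau^{3/2}/(2R^2)$ points $(x,t)$ with $0\le x<2\tau$, $2R<t\le\tau$, $t$ noisy and $\psi_{t-1}(x)=1$.

Greedily select $M=\lceil\tau^{3/2}R^{-6}\rceil$ of them such that any two differ by more than $R$ in time or by more than $10R^2$ in space. Each of the corresponding events $E_{x,t}(\phi^{t-1}Y_0)$ implies $\mathcal B$, and has probability at least $\beta/(6R)$ by (13).

Any two of these events occur together with probability at most $16\beta^2$. If their times differ by more than $R$, this follows from (12). Otherwise, condition on the past $R+1$ steps before the earlier time. The two events are then independent, and (12) applies to each. Bonferroni's inequality gives
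$$\mathbb P(\mathcal B)\ge\frac{M\beta}{6R}-8M^2\beta^2\ge\frac{M\beta}{7R}.$$
With (16), this proves (15).

Now place $\lceil R/\theta\rceil$ translates of $G$ with centres in $[h,2h]$, spaced $21g$ apart. They are independent, so they all occur with probability at most $e^{-R}\le\beta$. If $\mathcal D$ occurs and they do not all occur, then $Y_{\tau/2}=0$ on $[c-g,c+g]$ for some centre $c$.

Take the first such $c$. It is known at time $\tau/2$ and stays clear until time $\tau$. Put $r_t=\max[Y_t]_c$. On $\mathcal D$, the value $r_t$ is finite for $\tau/2\le t<\tau$, and $r_\tau\ne r_{\tau-1}+1$.

Consider the times $s_i=\tau-1-iR$, $1\le i\le R$. By (∗), either they are all bad starts, or some $\Sigma_{s_i}$ has an error by time $\tau$. The first alternative has probability at most $100^{-R}\le\beta$. By (12), the second has probability at most $\beta R^6$. Hence $\mathbb P(\mathcal D)\le2\beta R^6\le R^{-15}/h$. ∎

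Put $L=R^2\ell$. In both cases $2K\tau\le L\le e^{2R}$.

**Lemma 13.** If $t_0\ge\tau$ and $20L\le t_1-t_0\le40L$, then
$$\mathbb P\big(D_{t_0}(c)\le3L,\ D_{t_1}(c)>L\mid\mathcal F_{t_0-\tau}\big)\le R^{-10}.$$

*Proof.* Write $D_t=D_t(c)$. Apply Lemma 12 at all times in $(t_0,t_1]$ and all centres in $h\mathbb Z$ within $5L$ of $c$. Except with probability $O(R^{-11})$, throughout this period,
$$D_{t-1}\le4L\quad\Longrightarrow\quad D_t\le D_{t-1}+\ell.\tag{17}$$

Fix $\sigma\in[t_0,t_1]$ and divide the time after $\sigma$ into rounds. A round ends after $\ell$ steps, or as soon as the inequality of Lemma 11 is violated. Give it score $3/2$ if the inequality was violated, and $-1/2$ otherwise. As soon as $c$ is not clear or $Y=0$, give all remaining rounds score $-1/2$.

Let $S_n$ be the sum of the first $n$ scores. Lemma 11 gives $\mathbb E2^{S_n}\le0.8^n$. So, except with probability $O(2^{-R^2})$,
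$$S_n\le R^2-3\ \text{ for all }n,\qquad S_n\le-3R^2\ \text{ for all }n\ge19R^2.\tag{18}$$
Since $L\le e^{2R}$, with probability at least $1-R^{-10}$ we have (17), and (18) for every $\sigma$. Assume this.

Suppose that $D_{t_0}\le3L$ and $D_{t_1}>L$. Let $\sigma\ge t_0$ be the least time such that $c$ is clear throughout $[\sigma,t_1]$. If $\sigma>t_0$, then $D_\sigma\le2\ell$ by (17). In either case $D_\sigma\le3L$.

By induction, using (17) and (18), we have $D\le D_\sigma+\ell S_n$ at the end of round $n$. Until the next round ends we have
$$D\le D_\sigma+\ell S_n+\ell/2\le4L.$$
If $\sigma>t_0$, this gives $D_{t_1}\le L$. If $\sigma=t_0$, then at least $19R^2$ rounds are complete by time $t_1$, so $D_{t_1}\le\ell/2$. Both conclusions contradict $D_{t_1}>L$. ∎

## 6. Proofs of Theorems 1 and 3

We use the standard contour estimate for oriented percolation (see [6]).

**Lemma 14.** Suppose the sites of $\mathbb Z\times\{1,2,\dots\}$ are randomly open or closed, and every finite set $S$ is entirely closed with probability at most $\theta^{|S|}$. For every $m$, with probability at least $1-C\theta^{1/4}$, there is a path from $(0,0)$ to $(0,2m)$ with steps $(\pm1,1)$ whose sites after the first are open. Here $C$ is an absolute constant.

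*Proof.* Rotate so that paths go up and right between opposite corner cells of a square. If no open path exists, a simple contour along the boundary of the reachable cells separates these corners. Orient it from the left or top side to the bottom or right side, and let $n$ be its length.

The difference of the two coordinates increases overall along the contour, so at least half its steps go right or down. Each such step borders a closed cell. This gives at least $n/4$ distinct closed cells, determined by the contour. The contour starts within distance $n$ of one of the two corners. So the failure probability is at most $\sum_{n\ge1}2n3^n\theta^{n/4}$. ∎

### Proof of Theorem 1

Let $Y_0=\xi+\xi'$ be finite and nonzero, and choose $x_0\in\phi^\tau Y_0$. By Proposition 10(b), $D_\tau(x_0)\le L$ with probability at least $1-\kappa$.

For every sufficiently large $t$, we can choose times $\tau=t_0<t_1<\dots<t_{2Rm}=t$ with all gaps in $[20L,40L]$. Put $c_i=x_0+2Li$ and
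$$\mathcal E(i,n)=\{D_{t_{n-1}}(c_i)\le3L,\ D_{t_n}(c_i)>L\}.$$

Given $\mathcal F_{t_{n-1}-\tau}$, this event depends only on update functions within $42LR$ of $c_i$. So events with the same $n$, whose indices $i$ are at least $43R$ apart, are conditionally independent. Consider any $j$ events that are separated in this way within each row. Keep those with the more frequent parity of $n$, and apply Lemma 13 row by row. This shows that all $j$ occur with probability at most $R^{-5j}$.

Declare $(a,b)$ closed if some $\mathcal E(i,n)$ occurs with $|i-Ra|\le R$ and $R(b-1)<n\le Rb$. There are at most $3R^2$ such events for each site. Any finite set $S$ of sites has a subset of size at least $|S|/45$ on which $a$ is constant modulo $45$. Therefore
$$\mathbb P(S\text{ is entirely closed})\le(3R^2\cdot R^{-5})^{|S|/45}\le R^{-|S|/25}.$$

If $D_{t_{n-1}}(c_{i\pm1})\le L$ and $\mathcal E(i,n)$ fails, then $D_{t_n}(c_i)\le L$. Iterating this $R$ times shows that the property $D_{t_{Rb}}(c_{Ra})\le L$ propagates along open paths. Lemma 14 gives, for all large $t$,
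$$\mathbb P(D_t(x_0)\le L)\ge1-\kappa-CR^{-1/100}\ge1-\varepsilon^{1/3}.$$

The events $\{Y_t\ne0\}$ decrease in $t$, so (b) follows. Translation invariance gives $\chi(t)\ge(1-\varepsilon^{1/3})/(2L+1)$ for all large $t$, which is (a). ∎

### Proof of Theorem 3

Let $q$ be a large prime, and take the alphabet $\mathbb F_q^2$. A cell with left neighbour $(a_1,a_2)$ and right neighbour $(b_1,b_2)$ becomes
$$\big(u,\ a_2+b_2u+a_1u^2+b_1u^3+\zeta\big).$$
Here $u$ is uniform. Independently, $\zeta$ is $0$ with probability $1-1/q$, and is drawn uniformly otherwise.

All transition probabilities are positive. The uniform product measure is stationary, because the new second coordinates are a triangular affine function of the old ones, with unit diagonal, once all other variables are fixed. Marcovici and Taati [8, Theorem 1] proved that an automaton with strictly positive transition probabilities and a stationary Bernoulli measure is exponentially ergodic. So ours is.

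Distinct pairs of neighbours give distinct polynomials in $u$, which agree at no more than three points. At every other $u$, the two conditional laws $\mu,\mu'$ of the second coordinate satisfy $\sum\sqrt{\mu\mu'}\le3/q$. So this sum is at most $6/q$ for the two full transition laws. The sum is multiplicative over product laws, and it bounds the probability of agreement under any coupling.

Declare $(x,t)$ closed if the two copies agree there but differ at $(x-1,t-1)$ or at $(x+1,t-1)$. Conditioning row by row, every Markovian coupling satisfies the hypothesis of Lemma 14 with $\theta=6/q$. A discrepancy propagates along every open path. Taking $q$ large proves the theorem. ∎
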